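# No optimal actuator set exists for the null control of the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Privat, Trélat and Zuazua proved that the randomized cost of moment-method null controls is minimized by a unique actuator set of given volume. Their theorem is essentially one-dimensional, and they asked what happens for the controls of minimal norm, with or without randomization. We settle the existence question in every dimension, for every time horizon and volume fraction. The infimum over sets equals the minimum over densities, every optimal density has full support, and no measurable set is optimal. In particular, the observability constant of the heat equation has no maximizer among sets of prescribed measure.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set that is Lipschitz and locally star-shaped in the sense of [1]. This includes $C^1$ domains and convex domains. Let $A=-\Delta$ with Dirichlet conditions, with eigenpairs $(\lambda_k,\phi_k)$. Fix $T>0$ and $L\in(0,1)$, and put
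$$\mathcal U_L=\{\chi_\omega:|\omega|=L|\Omega|\},\qquad \overline{\mathcal U}_L=\Big\{a\in L^\infty(\Omega;[0,1]):\int_\Omega a=L|\Omega|\Big\}.$$
For $a\in\overline{\mathcal U}_L$ and $g\in L^2(\Omega)$, the cost of null control is
$$J(a,g)=\min\big\{\|\vartheta\|^2_{L^2((0,T)\times\Omega)}:\ Y'+AY=\sqrt a\,\vartheta,\ Y(0)=g,\ Y(T)=0\big\}=\langle R_ag,g\rangle ,$$
where $R_a$ is a bounded nonnegative operator. Let $\mathcal C$ be any family of nonnegative operators on $L^2(\Omega)$, not all zero, with uniformly bounded traces. We minimize
$$\mathcal J(a)=\sup_{\Gamma\in\mathcal C}\operatorname{tr}(R_a\Gamma).$$
This includes four standard criteria:

1. the randomized cost $\sup_kJ(a,\phi_k)$ of [7, §3.4];
2. the worst-case cost $\|R_a\|=1/C_T(a)$, where $C_T$ is the observability constant;
3. the cost $J(a,g)$ of one datum $g\ne0$;
4. the mean cost of a nonzero random datum with finite second moment.

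### Earlier results

Privat, Trélat and Zuazua [7] treat criterion 1 with the minimal-norm controls replaced by explicit moment-method controls. This requires $\sum1/\lambda_k<\infty$, which for the Laplacian means $n=1$. They obtain a unique optimal set, which is semi-analytic and determined by finitely many modes. An analogous theorem for a randomized observability constant is in [6]. Criteria 1 and 2 are left open in [7, §3.4].

Münch and Periago [5] derived the relaxation of criterion 3 for $n=1$, with numerical evidence that the problem over sets is ill-posed. Guo, Xu and Yang [2] proved that an optimal actuator for one datum exists when the set may move in time. Mazari-Fouquer, Privat and Trélat [3] studied criterion 2 as $T\to\infty$. They state that, for fixed $T$, neither the existence of an optimal set nor the equality of the classical and relaxed values is known. I know of no later resolution.

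### New results

**Theorem 1.** *For all $\Omega,T,L,\mathcal C$ as above:*

*(a) $\mathcal J$ is weak-\* continuous on $\overline{\mathcal U}_L$. Hence $\inf_{\mathcal U_L}\mathcal J=\min_{\overline{\mathcal U}_L}\mathcal J$.*

*(b) Every minimizer in $\overline{\mathcal U}_L$ has positive integral on every ball in $\Omega$.*

*(c) No minimizer is a characteristic function. Thus, for every measurable $\omega$ with $|\omega|=L|\Omega|$, some set of the same measure has strictly smaller cost.*

The main result is (c), which assumes no regularity of $\omega$.

Theorem 1 removes the restrictions of [7] on the control method, the dimension and the criterion. Their reduction to finitely many modes survives. Indeed, by Lemma 3, $J(a,\phi_k)\le Ce^{-\lambda_kT}$, while $J(a,\phi_1)\ge J(1,\phi_1)>0$. So criterion 1 equals $\max_{k\le N_0}J(a,\phi_k)$ with $N_0$ independent of $a$. The existence of an optimal set, however, always fails. I make no claim about uniqueness of the optimal density.

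The minimal-norm control has the form $-\sqrt a\,z(T-t)$, where the *adjoint state* $z$ solves the heat equation for $t>0$. Part (b) follows from the next result.

**Theorem 2.** *If $a\in\overline{\mathcal U}_L$ vanishes a.e. on a ball in $\Omega$ and $g\neq0$, then $\sup_{0<t<1}t^N\|z(t)\|_{L^2}=\infty$ for every $N$.*

Micu and Zuazua [4] proved such irregularity for one-dimensional boundary control of a single Fourier mode.

The proof of (c) is a blow-up argument. From an optimal set we construct rescalings that converge to a constant state while the actuator becomes sparse (§§4–5). We then show that no such rescalings exist (§6). The classical ideas used are HUM duality, saddle points as in [2], Watson's uniqueness theorem, Kato's inequality, iterated blow-ups as for tangent measures, and Carleson's stopping-time construction.

## 2. Duality and the optimality system

We use [1, Theorems 1 and 3, and the remark after the proof of Theorem 1]. If $B_{4R}(x_0)\subset\Omega$, $R\le1$, and $E\subset B_R(x_0)$ has positive measure, then
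$$\|e^{-\tau A}w_0\|\le C\int_0^\tau\!\!\int_E|e^{-tA}w_0|,$$
with $C$ depending only on $\Omega,\tau,R,|E|$.

For $a\in\overline{\mathcal U}_L$ we have $|\{a\ge L/2\}|\ge L|\Omega|/2$. So this set meets one of finitely many such balls in at least a fixed positive measure. Therefore
$$\|e^{-\tau A}w_0\|^2\le C_\tau\int_0^\tau\!\!\int_\Omega a|e^{-tA}w_0|^2\qquad\text{for all }a\in\overline{\mathcal U}_L. \tag{2.1}$$

To treat all criteria together, we allow $g=(g_k)\in L^2(\Omega;\ell^2)$ and put $J(a,g)=\sum_kJ(a,g_k)$. Let $\mathcal H$ be the space of maps $w:(0,\infty)\to L^2(\Omega;\ell^2)$ with $w(t+s)=e^{-sA}w(t)$. Let $\mathcal H_0$ consist of those of the form $e^{-tA}w_0$ with $w_0\in L^2$. Standard duality gives
$$J(a,g)=\sup_{w\in\mathcal H_0}\Lambda(a,w),\qquad \Lambda(a,w)=2\langle g,w(T)\rangle-\int_0^T\!\!\int_\Omega a|w|^2 .$$
In particular $J$ is convex and weak-\* lower semicontinuous in $a$.

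By the parallelogram law, maximizing sequences are Cauchy in $L^2(a\,dx\,dt)$. By (2.1) they all converge, at each $t>0$, to one $z\in\mathcal H$. This is the adjoint state. It satisfies $\Lambda(a,z)=J(a,g)$ and
$$\int_0^T\!\!\int_\Omega az\cdot w=\langle g,w(T)\rangle\qquad(w\in\mathcal H_0).\tag{2.2}$$
Define
$$y(t)=\int_t^Te^{-(s-t)A}(az(s))\,ds-e^{-(T-t)A}g .$$
Then (2.2) says that $y(0)=0$. Extending $y$ and $az$ by zero to $t<0$, we obtain
$$-(\partial_t+\Delta)y=az\quad\text{in }(-\infty,T)\times\Omega.\tag{2.3}$$

**Lemma 3.** *We have $0\le R_a\le Ce^{-TA}$, and $a\mapsto R_a$ is continuous from the weak-\* topology to the operator norm.*

*Proof.* Apply (2.1) with $\tau=T/2$ and use $\langle g,w(T)\rangle=\langle e^{-TA/2}g,w(T/2)\rangle$. This gives $J(a,g)\le C\|e^{-TA/2}g\|^2$. The operators $R_a$ are therefore uniformly approximated by their finite spectral truncations. It remains to prove upper semicontinuity of $J(\cdot,g)$ for scalar $g$.

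Let $a_i\rightharpoonup a$, and take scalar $w_i\in\mathcal H_0$ with $\Lambda(a_i,w_i)\ge J(a_i,g)-1/i$. By (2.1), $w_i(t)$ is bounded for each $t>0$. A subsequence converges to some $w\in\mathcal H$ in $C([\delta,T];L^2)$ for every $\delta>0$. Along it,
$$\limsup J(a_i,g)\le2\langle g,w(T)\rangle-\int_\delta^T\!\!\int_\Omega aw^2=\Lambda(a,w(\cdot+\delta))+o(1)\le J(a,g)+o(1)$$
as $\delta\to0$. ∎

The set $\mathcal U_L$ is weak-\* dense in the compact set $\overline{\mathcal U}_L$, so Theorem 1(a) follows.

**Lemma 4.** *Let $a$ minimize $\mathcal J$. There is $g\in L^2(\Omega;\ell^2)\setminus\{0\}$ whose adjoint state satisfies*
$$\Psi:=\int_0^T|z|^2dt\in L^1(\Omega),\qquad \int a'\Psi\le\int a\Psi\quad\text{for all }a'\in\overline{\mathcal U}_L.$$

*Proof.* Since $R_a$ is compact, we may replace $\mathcal C$ by its weak-\* closed convex hull in the trace class, which is weak-\* compact. Sion's minimax theorem gives $\Gamma\in\mathcal C$ with $\min_{a'}\operatorname{tr}(R_{a'}\Gamma)=\mathcal J(a)>0$. Write $\Gamma=\sum g_k\otimes g_k$. Then $a$ minimizes $J(\cdot,g)$.

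Given $a'$, put $a_\varepsilon=(1-\varepsilon)a+\varepsilon a'$. Since $J(a_\varepsilon,g)\ge J(a,g)$, there is $w_\varepsilon\in\mathcal H_0$ with
$$(1-\varepsilon)\Lambda(a,w_\varepsilon)+\varepsilon\Lambda(a',w_\varepsilon)\ge J(a,g)-\varepsilon^2 .$$
Since $\Lambda(a',\cdot)\le J(a',g)$, the family $w_\varepsilon$ is maximizing for $a$, and so converges to $z$. Since $\Lambda(a,\cdot)\le J(a,g)$, we also have $\Lambda(a',w_\varepsilon)\ge J(a,g)-\varepsilon$. Fatou's lemma gives $\Lambda(a',z)\ge\Lambda(a,z)$, which is the stated inequality. The choice $a'\equiv L$ gives $\Psi\in L^1$. ∎

## 3. Optimal densities have full support

**Lemma 5 (Watson).** *Let $F$ be holomorphic on $\{|t|<r,\ \operatorname{Re}t>0\}$, with $|F^{(k)}|\le C^{k+1}(k!)^2$ for all $k$. If every $F^{(k)}(t)$, $k\ge0$, tends to $0$ as $t\downarrow0$, then $F=0$.*

*Proof.* Taylor's formula gives $|F(t)|\le C^{k+1}k!|t|^k$ for all $k$, hence $|F(t)|\le C'e^{-c/|t|}$. So $F(1/s)$ is bounded in the half-plane $\operatorname{Re}s\ge2/r$ and decays exponentially on its boundary. Its logarithmic integral diverges, so it vanishes. ∎

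*Proof of Theorem 2.* We allow $\ell^2$-valued $g$. Suppose $a=0$ on a ball $U$ and $\|z(t)\|\le Ct^{-N}$ for $t<1$. The function $z$ is holomorphic for $\operatorname{Re}t>0$, with $\|z(t)\|=\|z(\operatorname{Re}t)\|$. Put
$$G(t)=\int_0^\infty e^{-sA}(az(t+s))\,ds,\qquad g'=g+G(T).$$
Then $y(t)=G(t)-e^{-(T-t)A}g'$ on $[0,T]$.

For $\phi\in C_c^\infty(U;\ell^2)$, let $F_1(t)=\langle G(t),\phi\rangle$ and $F_2(t)=\langle e^{-(T-t)A}g',\phi\rangle$. The Gaussian bound for the heat kernel gives $\|ae^{-sA}\phi\|\le Ce^{-c/s}$. By Cauchy's estimates, for $\operatorname{Re}t>0$,
$$|F_1^{(k)}(t)|\le C\int_0^\infty k!\,(2/s)^k\|z(s/2)\|e^{-c/s}ds\le C^{k+1}(k!)^2.\tag{3.1}$$
The function $F_2$ is bounded and holomorphic for $\operatorname{Re}t<T$.

By (2.3) and hypoellipticity, $y$ is smooth in $(-\infty,T)\times U$. It vanishes for $t<0$, so $F_1-F_2$ vanishes to infinite order at $0$. Lemma 5 gives $F_1=F_2$. The two functions thus form one bounded entire function, which tends to $0$ as $t\to-\infty$. Hence $F_2=0$.

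So $e^{-A}g'$ vanishes on $U$, and spatial analyticity gives $g'=0$. Therefore $G(0)=y(0)=0$, that is, $\int_0^\infty\!\int az\cdot w=0$ for all $w\in\mathcal H_0$. Taking $w=z(\cdot+\varepsilon)$ and letting $\varepsilon\to0$ gives $az=0$. Then (2.2) gives $g=0$, a contradiction. ∎

In Lemma 4, $\|z(t)\|$ is nonincreasing and square integrable, so $\|z(t)\|\le Ct^{-1/2}$. This proves Theorem 1(b).

## 4. Blow-up sequences

Write $Q_r(x)=(0,r^2)\times B_r(x)$ and $Q_r=Q_r(0)$. Let $P_t$ be convolution with the heat kernel $p_t$ of $\mathbb R^n$. Fix a smooth nonincreasing function $\beta$ with $\beta=1$ on $[0,1]$ and $\beta=0$ on $[2,\infty)$. "Caloric" means solving the heat equation.

### 4.1 Configurations

A *configuration* consists of:

- a bounded open set $D\subset\mathbb R^n$ and numbers $T,M>0$;
- a measurable $a:D\to\{0,M\}$ with positive integral on every ball in $D$;
- functions $z,y\in L^2((0,T)\times D;\ell^2)$, with $z$ caloric on $(0,\infty)\times D$;
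- a function $v=\int_0^T|z|^2dt-\text{const}$.

We require that
$$\iint az\cdot\varphi=\iint y\cdot(\partial_t-\Delta)\varphi\qquad\text{for }\varphi\in C_c^\infty([0,T)\times D;\ell^2),\tag{4.1}$$
$$u:=av=Mv_+ .\tag{4.2}$$
All integrals are restricted to $D$ or $(0,T)\times D$.

**Assume from now on that some $\chi_\omega$ minimizes $\mathcal J$.** By Lemma 4, there is a constant $c$ with $\Psi\ge c$ a.e. on $\omega$ and $\Psi\le c$ a.e. off $\omega$. Together with (2.3) and Theorem 1(b), this gives a configuration with $M=1$. In it $z(T,\cdot)\ne0$ a.e., by backward uniqueness and analyticity.

In any configuration, put
$$v_\tau=v-\int_0^\tau|z|^2dt,\qquad S_\tau=|z(T)|^2+2\int_\tau^T|\nabla z|^2dt .$$
These functions are smooth for $\tau>0$. Integrating $(\partial_t-\Delta)|z|^2=-2|\nabla z|^2$ gives
$$\Delta v_\tau=S_\tau-|z(\tau)|^2.\tag{4.3}$$

Define the local density $\alpha$ and the local size $\kappa$ by
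$$\alpha(x,r)=r^{-n}\int_{B_r(x)}a,$$
$$\kappa(x,r)^2=r^{-n-2}\Big(\int_{Q_r(x)}|z|^2+\int_{B_r(x)}\Big(|v|+\frac u{\alpha(x,r)}\Big)\Big)+\Big(\frac{r^{-n-4}}{\alpha(x,r)}\int_{Q_r(x)}|y|\Big)^2 .$$
If $Q_r(x)\subset(0,T)\times D$ and $0<\theta\le1$, then
$$\kappa(x,r)^2\ge c\inf_{B_r(x)}S_{r^2},\qquad \kappa(x,r)\ge c_\theta|z(\theta r^2,x)|.\tag{4.4}$$
For the first bound, test (4.3) with a cutoff and average over $\tau\in(0,r^2)$. The second is an interior estimate.

The *rescaling* at $(x,r)$ with amplitudes $\alpha,\kappa>0$ replaces $(a,z,y,v)$ by
$$\Big(\frac a\alpha,\ \frac z\kappa,\ \frac y{r^2\alpha\kappa},\ \frac v{r^2\kappa^2}\Big)\quad\text{evaluated at }(r^2t,\ x+r\,\cdot).$$
The result is a configuration, with $M$ replaced by $M/\alpha$. Its density and size at $(0,R)$ are $\alpha(x,Rr)/\alpha$ and $\kappa(x,Rr)/\kappa$. The *normalized* rescaling uses the amplitudes $\alpha(x,r)$ and $\kappa(x,r)$.

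A sequence of configurations is *tame* if $M_j,T_j\to\infty$, every ball lies in $D_j$ for large $j$, and for some $N$
$$\alpha_j(0,1),\ \kappa_j(0,1)\ge1/N,\qquad \alpha_j(0,R),\ \kappa_j(0,R)\le NR^N\quad(R\ge1).$$
Below, constants are independent of $j$, and statements hold for large $j$.

**Lemma 6 (choice of scale).** *Take a tame sequence and bounded points $x_j$, or a fixed configuration and points $x_j\to x_0\in D$. Suppose $\rho_j\to0$, $\alpha_j(x_j,\rho_j)\ge\rho_j$ and $\kappa_j(x_j,\rho_j)\ge\rho_j$. Then there are $r_j\ge\rho_j$ with $r_j\to0$ such that the normalized rescalings at $(x_j,r_j)$ are tame, provided that $M_j/\alpha_j(x_j,r_j)\to\infty$. For a tame sequence, this proviso holds if $M_j\rho_j^n\to\infty$.*

*Proof.* The functions $m_j(r)=r^n\alpha_j(x_j,r)$ and $H_j(r)=r^{n+8}m_j(r)^2\kappa_j(x_j,r)^2$ are continuous and nondecreasing. For some $N_1$,
$$(m_jH_j)(r)\le C(1+r)^{N_1},\qquad (m_jH_j)(\rho_j)\ge\rho_j^{N_1}.$$
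Let $r_j$ maximize $r^{-N_1-1}m_jH_j$ on $[\rho_j,\infty)$. The maximum tends to infinity, so $r_j\to0$. By monotonicity, each of $m_j$ and $H_j$ grows by a factor at most $R^{N_1+1}$ between $r_j$ and $Rr_j$. This gives the required bounds. The last assertion follows from $\alpha_j(x_j,r_j)\le C\rho_j^{-n}$. ∎

### 4.2 Compactness

**Proposition 7.** *Take a tame sequence. After passing to a subsequence and applying orthogonal maps of $\ell^2$ to $(z_j,y_j)$, we have $a_j\,dx\rightharpoonup\nu$ and $z_j\to z$ in $C^\infty_{\rm loc}((0,\infty)\times\mathbb R^n)$, and $y_j\to y$ componentwise in $L^1_{\rm loc}([0,\infty)\times\mathbb R^n)$. The quantities $\nu(B_R)$, $\int_{Q_R}|z|^2$ and $\int_{Q_R}|y|$ grow polynomially, and (4.1) holds with $\nu$ in place of $a\,dx$. Moreover:*

*(i) $\int_0^\tau\!\int_{B_R}a_j|z_j|^2\le C_R\tau^{3/4}$ for $\tau\le1$, and $\int_{Q_R}|\nabla z|^2d\nu\,dt<\infty$.*

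*(ii) $z$ does not vanish identically on $(0,\infty)\times\operatorname{supp}\nu$.*

*(iii) If $z$ is constant and $\nu=dx$, then $\int_{Q_R}a_j|\nabla z_j|^2\to0$ for every $R$.*

*Proof.* **Step 1: positive times.** Interior estimates bound $z_j$ in $C^\infty_{\rm loc}$. Choose a dense sequence of points $(t_i,x_i)$. By Gram–Schmidt, we may assume that $z_j(t_i,x_i)$ lies in the span of the first $i$ basis vectors whenever $i\le j$. Equicontinuity then gives a convergent subsequence.

The functions $v_{j,1/2}$ are bounded in $L^1_{\rm loc}$. By (4.3), so are the nonnegative functions $S_{j,1/2}$. For $t\ge1$ and $k\ge1$,
$$|\nabla^kz_j(t,x)|^2\le C_k\int_{t-1/2}^t\int_{B_1(x)}|\nabla z_j|^2 .$$
Integrating this over $(1,T_j)$, and also using it at $t=T_j$, bounds $S_{j,1}$ in $C^\infty_{\rm loc}$. By (4.3) the same holds for $v_{j,1}$. We may therefore assume that $v_{j,\tau}\to v_\tau$ in $C^\infty_{\rm loc}$, locally uniformly in $\tau>0$. We also obtain
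$$\int_1^\infty\!\!\int_{B_R}|\nabla z|^2<\infty.\tag{4.5}$$

**Step 2: a Kato inequality.** We omit the index $j$ in Steps 2–4. Fix a radial mollifier $0\le\zeta\in C_c^\infty(B_1)$ of integral one, positive on $\overline B_{1/2}$. For dyadic $\rho\le1$ put $\Delta_\rho f=\rho^{-2}(\zeta_\rho*f-f)$. Then $|\Delta_\rho f(x)|\le C\sup_{B_\rho(x)}|\nabla^2f|$. Define
$$V_\rho(x)=\rho^{-2}\iint\beta(t)\zeta_\rho(\xi)|z(t,x+\xi)-z(t,x)|^2d\xi\,dt,$$
$$\bar v=v-\int\beta|z|^2dt=-\int\beta'(\tau)v_\tau\,d\tau .$$
Expanding the square gives
$$\Delta_\rho v=\Delta_\rho\bar v+V_\rho+2\int\beta\, z\cdot\Delta_\rho z\,dt .$$
By (4.2) and $0\le a\le M$, we have $a\Delta_\rho v\le\Delta_\rho u$. Hence, for $0\le\eta\in C_c^\infty(\mathbb R^n)$,
$$\int\eta aV_\rho\le\int u\,\Delta_\rho\eta-\int\eta a\,\Delta_\rho\bar v-2\Theta_\rho,\qquad \Theta_\rho=\iint\beta\eta\,az\cdot\Delta_\rho z.\tag{4.6}$$
The first two terms on the right are bounded uniformly in $\rho$ and $j$.

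**Step 3: estimate of $\Theta_\rho$.** Let $w=\Delta_\rho z$, which is caloric. Set $E_0=\eta$ and $E_k=k^{-1}[\Delta,E_{k-1}]$. Each $E_k$ is a differential operator of order at most $k$, with coefficients supported in $\operatorname{supp}\eta$. With $m=n+5$ and $W=\sum_{k=0}^mt^kE_kw$, a telescoping sum gives
$$(\partial_t-\Delta)W=-(m+1)t^mE_{m+1}w .$$
Testing (4.1) with $\beta W$ yields
$$\Theta_\rho=-\sum_{k=1}^m\iint\beta\,az\cdot t^kE_kw+\iint y\cdot\big(\beta'W-(m+1)\beta t^mE_{m+1}w\big).\tag{4.7}$$
To justify this, first use $w(\cdot+\varepsilon)$ and then let $\varepsilon\to0$. The passage to the limit is valid because $az,y\in L^2$ and $w\mapsto t^{k/2}\nabla^kw$ is locally $L^2$-bounded on caloric functions.

Let $q_\sigma(x)^2$ be the mean of $|z|^2$ over $Q_\sigma(x)$. For $0<t\le2$, let $\sigma=\sigma(t)$ be the dyadic number with $\sigma/4<\sqrt t\le\sigma/2$, and put $\hat\sigma=\max(\sigma,\rho)$. Then
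$$|z(t,x)|\le Cq_\sigma(x),\qquad|\nabla^kw(t,x)|\le C_k\sigma^{-k}\hat\sigma^{-2}(q_\sigma+q_{\hat\sigma})(x).\tag{4.8}$$
For $\rho\le\sigma/2$ these are interior estimates. For $\rho\ge\sigma$, estimate the two terms of $\Delta_\rho z$ separately. The bound $|\nabla^k\zeta_\rho*z|\le C\rho^{-k}q_\rho$ holds for all $t\le\rho^2$, because the time derivative of $\nabla^k\zeta_\rho*z$ is $\nabla^k\Delta\zeta_\rho*z$.

For $0<\gamma\le2$ consider the statement
$$(\mathrm P_\gamma):\qquad\int_{B_R}aq_\sigma^2\le C_R\sigma^{-\gamma}\quad\text{for all $R$ and all dyadic }\sigma\le4 .$$
Assume it. By (4.8), the times with $\sigma(t)=\sigma$ contribute to (4.7) at most
$$C\big(\sigma^{3-\gamma}\hat\sigma^{-2}+\sigma\big).\tag{4.9}$$
For the term containing $y$ we used $q_\sigma\le C\sigma^{-(n+2)/2}$, which gives $|t^mE_{m+1}w|\le C\sigma$.

**Step 4: bootstrap.** For $\sigma\le1$, the function $a\sigma^2q_\sigma^2$ is at most $a$ times the mean of $v-v_1$ over $B_\sigma(x)$. By (4.2) and Step 1, this is at most $Ca$ plus the mean of $u$. So $(\mathrm P_2)$ holds.

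The mean square oscillation of $z$ over $Q_{\rho/2}(x)$ is at most $CV_\rho(x)$. The oscillation in space is controlled by the definition of $V_\rho$. The oscillation in time is controlled through
$$\partial_t(\zeta_{\rho/2}*z)(t,x)=\int\Delta\zeta_{\rho/2}(\xi)\,\big(z(t,x+\xi)-z(t,x)\big)\,d\xi .$$
Comparing means on successive cylinders gives, for $\rho\le1/2$,
$$q_\rho\le q_{1/2}+C\sum_{\rho<\sigma\le1}V_\sigma^{1/2}.\tag{4.10}$$

If $(\mathrm P_\gamma)$ holds with $1<\gamma\le2$, summing (4.9) in (4.6) gives $\int\eta aV_\rho\le C\rho^{1-\gamma}$. Then (4.10) gives $(\mathrm P_{\gamma-1})$. Thus
$$(\mathrm P_2)\Rightarrow(\mathrm P_1)\Rightarrow(\mathrm P_{3/2})\Rightarrow(\mathrm P_{1/2}).$$
Together with (4.8), $(\mathrm P_{1/2})$ gives the first part of (i).

For $\gamma=1/2$, the bound (4.9) is at most $C\sigma^{1/2}$, so $\int\eta aV_\rho\le C$. Since $\liminf_{\rho\to0}V_\rho\ge c\int\beta|\nabla z|^2dt$, Fatou's lemma gives $\iint\beta\eta\, a|\nabla z|^2\le C$. Letting $j\to\infty$ gives the second part of (i).

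**Step 5: passage to the limit.** By (i), $a_jz_j\rightharpoonup\nu z$ and $a_j|z_j|^2\rightharpoonup\nu|z|^2$, with no concentration at $t=0$. Extend $y_j$ by zero to $t<0$. Both $y_j$ and $(\partial_t+\Delta)y_j$ are bounded in $L^1_{\rm loc}(\mathbb R^{1+n})$. Hence each component of $y_j$ is precompact in $L^1_{\rm loc}$, and (4.1) passes to the limit.

We have $v_{j,\tau}\le v_j\le0$ on $\{a_j=0\}$, and $|\{a_j\ne0\}\cap B_R|\le C_R/M_j\to0$. Hence $v_\tau\le0$ everywhere. Now
$$0\le u_j=a_jv_{j,\tau}+a_j\int_0^\tau|z_j|^2dt .$$
Letting $j\to\infty$ and then $\tau\to0$ shows that $u_j\to0$ in $L^1_{\rm loc}$. The same identity then gives
$$v_\tau=-\int_0^\tau|z|^2dt\qquad\nu\text{-a.e.}\tag{4.11}$$

In case (iii), (4.11) shows that each $v_\tau$ is constant. So the first two terms on the right of (4.6) tend to zero, uniformly in $\rho$. So does $\Theta_\rho$. Indeed, the times with $\sigma(t)\le\sigma_0$ contribute at most $C\sigma_0^{1/2}$ to (4.7), and at the remaining times $\Delta_\rho z_j\to0$ with all derivatives, uniformly in $\rho$. Letting $\rho\to0$ for fixed $j$ proves (iii).

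**Step 6: proof of (ii).** Suppose $z=0$ on $(0,\infty)\times\operatorname{supp}\nu$. Since $\alpha_j(0,1)\ge1/N$, there is $x_1\in\overline B_1\cap\operatorname{supp}\nu$. By (4.11), $v_\tau(x_1)=0$. By (4.5), interior estimates and $z(\tau,x_1)=0$, we have $z(\tau)\to0$ locally uniformly as $\tau\to\infty$.

For $\tau\ge1$ we have $v_\tau\le v_1\le0$ and $\Delta v_\tau\ge-|z(\tau)|^2$. The mean value inequality at $x_1$ gives
$$\int_{B_1}|v_1|\le\int_{B_2(x_1)}|v_\tau|\le C\sup_{B_3}|z(\tau)|^2\to0 .$$
Consequently
$$\int_{Q_1}|z_j|^2+\int_{B_1}|v_j|=\int_{B_1}\big(2u_j/M_j-v_{j,1}\big)\to0 .$$

It remains to treat $y_j$. We have $a_jz_j\to0$ in $L^1_{\rm loc}$. Fix $R\ge2$, and let $y_j'$ be the convolution of $\chi_{Q_R}a_jz_j$ with the fundamental solution of $-\partial_t-\Delta$. Then $y_j'\to0$ in $L^1_{\rm loc}$, and $y_j''=y_j-y_j'$ solves the backward heat equation in $(-R^2,R^2)\times B_R$. For some $N'$ independent of $k$ and $R$, interior estimates give
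$$\limsup_j\sup_{[-1,1]\times B_1}|\partial_t^ky_j''|\le C_kR^{N'-2k}.$$
Since $y_j''\to0$ for $t<0$, all its time derivatives at $t=0$ tend to zero uniformly on $B_1$. Taylor's formula gives $\limsup_j\int_{Q_1}|y_j|\le C_kR^{N'-2k}$. Take $2k>N'$ and let $R\to\infty$.

We have shown that $\kappa_j(0,1)\to0$, which contradicts tameness. ∎

### 4.3 Rigidity

**Lemma 8.** *Suppose a limit in Proposition 7 satisfies $\nabla z=0$ on $(0,\infty)\times\operatorname{supp}\nu$. Then $z$ is a nonzero constant, and $\nu$ has a nonzero polynomial density.*

*Proof.* We first show that $y=0$ off $\operatorname{supp}\nu$ for $t<1/8$. Work with one component, and take $\phi\in C_c^\infty(\mathbb R^n\setminus\operatorname{supp}\nu)$. As in §3, $F(t)=\langle y(t),\phi\rangle$ is smooth and vanishes to infinite order at $0$.

Test (4.1) with approximations of $\chi_{\{s>t\}}\beta(s)P_{s-t}\phi$, as polynomial growth permits. For $0<t<1/8$ this gives
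$$F(t)=\int_0^{1/2}\!\langle\nu z(t+s),P_s\phi\rangle ds+\int_{t+1/2}^2\!\beta(s)\langle\nu z(s),P_{s-t}\phi\rangle ds-\int_1^2\!\beta'(s)\langle y(s),P_{s-t}\phi\rangle ds .$$
Polynomial growth also gives $z(t)=P_{t-s}z(s)$ for $0<s<t$. Hence $z$ is holomorphic for $\operatorname{Re}t>0$, with
$$|z(t,x)|\le C(\operatorname{Re}t)^{-N'}(1+|x|)^{N'}\qquad(|t|\le2).$$
The last two terms of $F$ therefore extend holomorphically to $|t|<1/8$. On $\operatorname{supp}\nu$ we have $|P_s\phi(x)|\le Ce^{-c(1+|x|^2)/s}$ for $s\le1$. So the first term satisfies the bounds $C^{k+1}(k!)^2$, as in (3.1). Lemma 5 gives $F=0$.

If $\nabla z\not\equiv0$, spatial analyticity shows that $\operatorname{supp}\nu$ is Lebesgue-null. Then $y=0$ a.e. for $t<1/8$, so $\nu z=0$ for these times. By analyticity in $t$, this contradicts Proposition 7(ii). Thus $z$ is constant, and it is nonzero by (ii).

Finally let $\hat\phi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. The function $(\Delta P_t\phi)z$ is caloric and rapidly decreasing in $(t,x)$, so it may be used in (4.1). This gives $\langle\nu,\phi\rangle=0$. Hence $\hat\nu$ is supported at the origin, and $\nu$ is a polynomial. ∎

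## 5. An optimal set produces a flat sequence

Call a tame sequence *flat* if $a_j\,dx\rightharpoonup dx$ and $z_j$ converges, locally uniformly for $t>0$, to a constant unit vector $\mathbf e$. We construct one by three blow-ups.

**First blow-up.** Choose a density point $x_0\in\Omega$ of $\Omega\setminus\omega$ with $z(T,x_0)\ne0$. By Theorem 1(b), there are density points $x_j$ of $\omega$ with $x_j\to x_0$. Let $\rho_j$ be the largest $\rho\le|x_j-x_0|$ such that $\alpha(x_j,\rho)\ge\rho$. It exists because $x_j$ is a density point of $\omega$.

By (4.4), $\kappa(x_j,\rho_j)\ge c$. For any $r_j\ge\rho_j$ with $r_j\to0$,
$$\alpha(x_j,r_j)\le r_j+2^n\alpha(x_0,2r_j)\to0 .$$
Lemma 6 gives a tame sequence. Pass to a limit $(\nu,z,y)$.

**Second blow-up.** We arrange that $\nabla z=0$ on $(0,\infty)\times\operatorname{supp}\nu$. Suppose instead that $\nabla z(t_0,x_1)\ne0$ for some $t_0>0$ and $x_1\in\operatorname{supp}\nu$. Then $S_{j,t_0/2}\ge c$ near $x_1$. By (4.4), $\kappa_j(x,r)\ge c$ for $x$ near $x_1$ and small $r$.

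By Proposition 7(i) and Besicovitch differentiation, we can choose such an $x$ with
$$\liminf_{r\to0}\frac{\nu(B_r(x))}{r^n}>0,\qquad\varepsilon(r):=\frac1{\nu(B_r(x))}\int_{Q_r(x)}|\nabla z|^2d\nu\,dt\to0 .$$
Let $\rho_j\to0$ so slowly that $M_j\rho_j^n\to\infty$ and, for all $r\in[\rho_j,1]$,
$$\nu(B_{r/2}(x))\le2\int_{B_r(x)}a_j,\qquad\int_{\rho_j^3}^{r^2}\!\int_{B_r(x)}a_j|\nabla z_j|^2\le(\varepsilon(2r)+r)\,\nu(B_{2r}(x)).$$
Lemma 6 gives tame normalized rescalings at $(x,r_j)$, which we mark with tildes. For fixed $R\ge1$ and $\delta>0$,
$$\int_\delta^{R^2}\!\!\int_{B_R}\tilde a_j|\nabla\tilde z_j|^2\le C\big(\varepsilon(2Rr_j)+Rr_j\big)\int_{B_{4R}}\tilde a_j\to0 .$$
Their limit has the required property.

**Third blow-up.** By Lemma 8 we now have a tame sequence whose limit $z$ is a nonzero constant, with $\nu=\mu\,dx$ for a polynomial $\mu$. Choose $x$ with $\mu(x)>0$. Let $\rho_j\to0$ slowly enough that $M_j\rho_j^n\to\infty$ and that, whenever $r_j\ge\rho_j$ and $r_j\to0$,
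$$a_j(x+r_j\,\cdot)\rightharpoonup\mu(x),\qquad z_j(r_j^2\,\cdot,\ x+r_j\,\cdot)\to z .$$
Apply Lemma 6 once more. The amplitudes $\alpha_j(x,r_j)$ tend to $\mu(x)|B_1|$. The amplitudes $\kappa_j(x,r_j)$ are bounded below by (4.4), and bounded above by Proposition 7(ii). Passing to a subsequence and multiplying the amplitudes by constants gives a flat sequence.

## 6. There is no flat sequence

Take a flat sequence, extend $a_j$ by zero, and put
$$b_j(t)=P_ta_j,\qquad f_j=(b_j-1,\ z_j-\mathbf e).$$
The function $f_j$ is caloric and tends to zero locally for $t>0$. We will show that it stays small down to $t=0$ on a large set, which is incompatible with $a_j\in\{0,M_j\}$. We mostly omit $j$, and $o(1)$ refers to $j\to\infty$.

### 6.1 Good cubes

By Proposition 7(iii), the function $\chi_{B_{10n}}\,a\int_0^1|\nabla z|^2dt$ has integral at most $\varepsilon_j$, where $0<\varepsilon_j\to0$. Let $F_j$ be the set where its Hardy–Littlewood maximal function is at most $\sqrt{\varepsilon_j}$. The complement of $F_j$ has measure $O(\sqrt{\varepsilon_j})$.

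Consider dyadic cubes $I\subset I_0=[0,1)^n$, with side $\ell=\ell_I$ and centre $x_I$. Write $f_I,b_I,z_I$ for the values at $(\ell^2,x_I)$. Call $I$ *good* if it meets $F_j$ and $|f_{I'}|\le1/2$ for every dyadic $I'$ with $I\subset I'\subset I_0$. The cube $I_0$ is good, and ancestors of good cubes are good.

**Lemma 9.** *Uniformly over good cubes, $\int_{3I}a\le C|I|$ and*
$$\ell|\nabla f|+|f-f_I|=o(1)\quad\text{on }[\ell^2/16,\ell^2]\times3I,\tag{6.1}$$
$$h_I^*:=\ell^{-2}\int_0^{\ell^2}\!\!\int_{3I}a|z-z_I|^2=o(|I|),\tag{6.2}$$
$$\Big|\int(a-b_I)\psi\Big|\le o(1)\,\ell^{n+1}\|\nabla\psi\|_\infty\quad\text{for Lipschitz $\psi$ supported in }2I.\tag{6.3}$$

*Proof.* Take any sequence of good cubes $I=I_j$. We show that, for a fixed $K$ and along a subsequence, the rescalings at $(x_I,K\ell)$ with unit amplitudes are tame, and that in the limit $z$ is constant and $\nu$ has constant density. The assertions then follow from Proposition 7, with part (i) used for (6.2). If $\ell\not\to0$ this is immediate, so assume $\ell\to0$.

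The bounds $b_{I'}\le3/2$ for the ancestors, together with tameness, give $\alpha(x_I,r)\le C(1+r)^{N}$ for $r\ge\ell$. So for a large fixed $K$, the exterior of $B_{K\ell_{I'}}(x_I)$ contributes at most $1/4$ to $b_{I'}$. Since $b_{I'}\ge1/2$,
$$c\le\alpha(x_I,r)\le C\qquad(K\ell\le r\le K).\tag{6.4}$$
Since $I$ meets $F_j$,
$$\int_{Q_r(x_I)}a|\nabla z|^2\le C\sqrt{\varepsilon_j}\,r^n\qquad(\ell\le r\le1).\tag{6.5}$$

Let $r_j$ maximize $\kappa(x_I,r)$ over $[K\ell,K]$. Suppose the maximum tends to infinity along a subsequence. Then $r_j\to0$, and the normalized rescalings at $(x_I,r_j)$ are tame. By (6.5) and Lemma 8, the rescaled functions $z_j$ converge to a nonzero constant. But for an ancestor $I'$ of side comparable to $r_j$, the rescaled value $z_{I'}/\kappa(x_I,r_j)$ tends to zero. This is a contradiction, so $\kappa(x_I,r)\le C$ on $[K\ell,K]$.

Also $\kappa(x_I,K\ell)\ge c$, by (4.4) and $|z_I|\ge1/2$. So the rescalings at $(x_I,K\ell)$ with unit amplitudes are tame. By (6.5) and Lemma 8, the limit $z$ is constant and $\nu$ has a nonnegative polynomial density. By (6.4), $\nu(B_R)\le CR^n$ for $R\ge1$, so this polynomial is constant. ∎

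For fixed $j$ and a.e. $x$, we have $b_I\to a(x)\in\{0,M\}$ as the dyadic cubes $I\ni x$ shrink. Since $M>3/2$, almost every point lies in only finitely many good cubes. Choose $k=k(j)\ge1$ such that the good cubes of side $2^{-k}$ have total volume at most $1/4$.

Let $\mathcal G$ be the finite family of good cubes of side greater than $2^{-k}$. Let $\mathcal T$ consist of their children that are not in $\mathcal G$. Then $\mathcal T$ partitions $I_0$. Each cube of $\mathcal T$ is good of side $2^{-k}$, or misses $F_j$, or has $|f_I|>1/2$. Hence
$$\sum_{I\in\mathcal T}|I|\,|f_I|^2\ge\frac18.\tag{6.6}$$
We shall prove that this sum is $o(1)$.

Call $I\in\mathcal G$ *outer* if some adjacent dyadic cube of the same size is not in $\mathcal G$. An outer cube touches the boundary of some $I'\in\mathcal T\cup\{I_0\}$ with $\ell_{I'}\ge\ell_I$. For each $I'$, all such cubes have total volume at most $C|I'|$. Thus
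$$\sum_{I\text{ outer}}|I|\le C.\tag{6.7}$$

### 6.2 The energy of $z$

Put $W_I=(\ell^2/4,\ell^2)\times I$ and
$$d_I=\int_{W_I}|\nabla z|^2,\qquad d_I^*=\int_{\ell^2/16}^{\ell^2}\int_{3I}|\nabla z|^2 .$$
Interior estimates for $\nabla z$, and $\partial_tz=\Delta z$, give
$$|z-z_I|^2+\ell^2|\nabla z|^2+\ell^4|\nabla^2z|^2\le Cd_I^*/|I|\quad\text{on }[\ell^2/4,\ell^2]\times\overline{2I}.\tag{6.8}$$

If $I\in\mathcal G$ is not outer, the region defining $d_I^*$ is covered by boundedly many nearby boxes $W_{I'}$ with $I'\in\mathcal G\cup\mathcal T$. By (6.1) and (6.7), the cubes of $\mathcal T$ and the outer cubes contribute $o(1)$ in total. So
$$\sum_{\mathcal G}d_I^*\le C\sum_{\mathcal G}d_I+o(1).$$

Apply (6.3) to $\psi=\theta|\nabla z(t)|^2$, where $\chi_I\le\theta\le\chi_{2I}$ is a standard cutoff. By (6.8) and $b_I\ge1/2$,
$$d_I\le2\int_{\ell^2/4}^{\ell^2}\int_{2I}a|\nabla z|^2+o(1)\,d_I^* .$$
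The first terms sum to at most $C\varepsilon_j$. Absorbing the second terms gives $\sum_{\mathcal G}d_I^*=o(1)$.

Next put $h_I=\ell^{-2}\int_0^{\ell^2}\!\int_Ia|z-z_I|^2$. For $I\in\mathcal G$, split the integral at $t=\ell^2/4$ and use (6.8):
$$h_I\le Cd_I^*+\frac12\sum_{I'\text{ child of }I}h_{I'} .$$
For $I'\in\mathcal T$, Lemma 9 applied to its parent gives $h_{I'}=o(|I'|)$. Summing and absorbing, we get $\sum_{\mathcal G}h_I=o(1)$.

If $I\in\mathcal G$ is not outer, then $h_I^*\le Cd_I^*+2\sum h_{I'}$, where the sum is over the cubes $I'\subset3I$ of side $\ell$. Outer cubes are handled by (6.2) and (6.7). Therefore, with $\delta_I^2=(d_I^*+h_I^*)/|I|$,
$$\sum_{I\in\mathcal G}|I|\,\delta_I^2=o(1).\tag{6.9}$$

### 6.3 The energy of $b$

Let $I\in\mathcal G$ and $(t,x)\in W_I$. Fix $\eta\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $B_{10n}$. Test (4.1) with
$$\varphi(s,x')=\beta(s)\,\eta(x')\,(\partial_i\Delta p_{t+s})(x-x')\,z_I .$$
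The function $(\partial_s-\Delta_{x'})\varphi$ is supported where $s\ge1$ or $|x-x'|\ge1$, so it is uniformly bounded. Hence $\iint az\cdot\varphi=O(1)$. On the other hand, $\Delta p_{t+s}=\partial_sp_{t+s}$, and integration in $s$ gives
$$\iint az_I\cdot\varphi=-|z_I|^2\,\partial_ib(t,x)+O(1).$$
Since $1/2\le|z_I|\le3/2$, subtraction yields
$$|\nabla b(t,x)|\le C+C\int_0^1\!\!\int_{3I_0}\frac{a(x')\,|z(s,x')-z_I|}{(\ell+\sqrt s+|x-x'|)^{n+3}}\,dx'\,ds .$$

Let $I=I^0\subset I^1\subset\cdots$ be the ancestors of $I$ in $I_0$, and put $Z_m=(0,4^m\ell^2)\times3I^m$. The kernel is at most $C\ell^{-n-3}$ on $Z_0$, and at most $C(2^m\ell)^{-n-3}$ on $Z_m\setminus Z_{m-1}$. By Cauchy–Schwarz and (6.8), the mean of $a|z-z_I|$ over $Z_m$ is at most $C\sum_{m'\le m}\delta_{I^{m'}}$. Hence
$$\ell\,|\nabla b(t,x)|\le C\ell+C\sum_m2^{-m}\delta_{I^m},$$
and so
$$\int_{W_I}|\nabla b|^2\le C|I|\Big(\ell^2+\sum_m2^{-m}\delta_{I^m}^2\Big).$$
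The cubes with a given $m$-th ancestor $I'$ have total volume at most $|I'|$. By (6.9), the cubes of $\mathcal G$ with $\ell\le\tau$ therefore contribute at most $C\tau^2+o(1)$. Those with $\ell>\tau$ contribute $o(1)$, by flatness. Since $\tau>0$ is arbitrary, on $\mathcal R=\bigcup_{I\in\mathcal G}W_I$ we have
$$\int_{\mathcal R}|\nabla f|^2=o(1).\tag{6.10}$$

### 6.4 Conclusion

Integrate $(\partial_t-\Delta)|f|^2=-2|\nabla f|^2$ over $\mathcal R$, which is a finite union of boxes. Its top is $\{1\}\times I_0$, where $f=o(1)$. Its bottom is $\bigcup_{I\in\mathcal T}\{\ell_I^2\}\times I$.

Its lateral boundary is contained in the union of the sets $(0,\ell_I^2]\times\partial I$ with $I\in\mathcal T\cup\{I_0\}$. On the lateral boundary, (6.1) gives $|f|\le1$ and $|\nabla f|\le o(1)\,t^{-1/2}$. The lateral flux is therefore at most
$$o(1)\sum_{I\in\mathcal T\cup\{I_0\}}\ell_I^{n-1}\int_0^{\ell_I^2}t^{-1/2}dt=o(1).$$
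With (6.10), we obtain
$$\sum_{I\in\mathcal T}\int_I|f(\ell_I^2,x)|^2dx=o(1).$$
By (6.1) for the parent cube, $f(\ell_I^2,x)=f_I+o(1)$ on $I$. This contradicts (6.6).

So no flat sequence exists. By §5, no characteristic function minimizes $\mathcal J$ over $\overline{\mathcal U}_L$. By Theorem 1(a), none minimizes it over $\mathcal U_L$ either. This proves Theorem 1(c). ∎
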